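\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tot}{\operatorname{Tot}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Complements that are wedges of spheres]{When is the complement of a subspace arrangement a wedge of spheres?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complex linear subspace arrangements, coordinate or not, whose complement is homotopy equivalent to a wedge of spheres, and those whose complement is a suspension. Both properties depend only on the codimensions of the intersections. The criterion for a suspension is that certain explicit inclusions of finite simplicial complexes be stably null homotopic, and when it holds the homotopy type of the complement is given by a combinatorial formula. The results also cover quaternionic arrangements and a large class of real affine ones. As applications, we prove that the complement of every shellable complex arrangement of codimension at least two is a wedge of spheres, and we extend the Golod property to general arrangements and characterise it combinatorially.
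\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{arrangement} in a finite dimensional real vector space $V$ is a finite set $\A$ of proper affine subspaces, none of which contains another. It is \emph{linear} if all its members contain the origin. Its \emph{complement} is
\[M=M(\A)=V\setminus\bigcup_{A\in\A}A.\]
A \emph{flat} is a non-empty intersection of one or more members of $\A$. We write $d(u)$ for the real codimension of a flat $u$, and $v\le u$ if $v\supseteq u$. The \emph{combinatorial data} of $\A$ are the poset of flats and the function $d$. A basic problem is to decide how much of the topology of $M$ these data control.

They determine the homology of $M$ \cite{GM} and its stable homotopy type \cite{Va,ZZ}. For complex arrangements they also determine the integral cohomology ring \cite{DGM,LS} and the rational homotopy type \cite{DP,Yu}. They do not determine the homotopy type, as examples of Ziegler \cite{Zi} over $\R$ and Rybnikov \cite{Ry} over $\C$ show. Moreover, the complement of a complex arrangement can carry mod $p$ Massey products that no rational model sees \cite{Ma}.

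Grbi\'c and Theriault \cite{GT} asked when $M$ is a wedge of spheres, in the case of complex coordinate arrangements. They proved that this is so for the arrangement of a shifted complex, and related the question to the Golod property of the Stanley--Reisner ring. Iriye and Kishimoto \cite{IK} extended their theorem to complexes whose Alexander dual is sequentially Cohen--Macaulay, and showed that the complement of a coordinate arrangement is a co-$H$-space only if the splitting of \cite{BBCG} desuspends. Beben and Grbi\'c \cite{BG} gave one necessary and one sufficient condition for it to be a co-$H$-space. Iriye and Yano \cite{IY} showed that the Golod property is not sufficient.

All of this work identifies $M$ with a moment-angle complex, a space glued from products of discs and circles according to the combinatorics. A general arrangement has no such model. It has moduli, and the space of arrangements with given combinatorial data can be disconnected. So it is not clear that the question has a combinatorial answer. We show that it does, for the following class.

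\begin{definition}
An arrangement is \emph{admissible} if $d(A)\ge4$ for all $A\in\A$, and $d(u)-d(v)\ge2$ for all flats $v<u$.
\end{definition}

Every complex arrangement without hyperplanes is admissible, and so is every quaternionic arrangement. A complex linear arrangement that contains a hyperplane is dealt with in Example~\ref{ex:hyp}.

For a flat $u$, let $\A_u=\{A\in\A\mid A\supseteq u\}$, and let $N_u$ be the simplicial complex
\[N_u=\Big\{\sigma\subseteq\A_u\ \Big|\ \bigcap_{A\in\sigma}A\ne u\Big\}.\]
If $u\in\A$ then $N_u=\{\emptyset\}$, which we regard as $S^{-1}$. Let $T_u$ be the $(d(u)-2)$-fold suspension of the Spanier--Whitehead dual of $N_u$. The stable homotopy type of $M$ is $\bigvee_uT_u$. If $\A$ is admissible, then $T_u$ is the suspension spectrum of a unique simply connected homotopy type, which is a suspension and which we also call $T_u$ (Lemma~\ref{lem:T}).

\begin{definition}
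A \emph{decomposition} of a flat $u$ is a sequence of flats $\bv=(v_1,\dots,v_k)$, $k\ge2$, with
\[u=v_1\cap\dots\cap v_k\quad\text{and}\quad d(u)=d(v_1)+\dots+d(v_k).\]
Let $N_\bv\subseteq N_u$ be the subcomplex of those faces $\sigma$ for which there is an $s$, $0<s<k$, such that every member of $\sigma$ contains $v_1\cap\dots\cap v_s$ or contains $v_{s+1}\cap\dots\cap v_k$.
\end{definition}

The pair $(N_u,N_\bv)$ depends only on the combinatorial data. Our main results are the following.

\begin{theorem}\label{main}
For an admissible arrangement the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is a co-$H$-space;
\item[(b)] $M\simeq\bigvee_uT_u$, and in particular $M$ is a suspension;
\item[(c)] for every flat $u$ and every decomposition $\bv$ of $u$, the inclusion $N_\bv\to N_u$ is stably null homotopic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{wedge}
The complement of an admissible arrangement is homotopy equivalent to a wedge of spheres if and only if condition {\rm(c)} holds and every $N_u$ is stably a wedge of spheres.
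\end{theorem}

\begin{corollary}\label{invariance}
Let $\A$ and $\A'$ be admissible arrangements with the same combinatorial data. If $M(\A)$ is a co-$H$-space, for instance a wedge of spheres, then $M(\A)\simeq M(\A')$.
\end{corollary}

The theorems apply to large families. A \emph{shelling} of a complex linear arrangement is an ordering $A_1,\dots,A_s$ of its members, by non-increasing dimension, such that each
\[A_j\cap(A_1\cup\dots\cup A_{j-1})\]
is a union of hyperplanes of $A_j$. Let $C_j\subseteq A_j$ be the complement of this union, and let $c_j$ be the complex codimension of $A_j$.

\begin{theorem}\label{shellable}
If a complex linear arrangement without hyperplanes has a shelling, then its complement is homotopy equivalent to a wedge of spheres. The member $A_j$ contributes $\operatorname{rank}H_i(C_j)$ spheres of dimension $2c_j-1+i$, for each $i\ge0$.
\end{theorem}

The coordinate arrangement of a simplicial complex has a shelling exactly when the Alexander dual complex is shellable, and this includes all shifted complexes \cite{BW}. So Theorem~\ref{shellable} extends the main theorem of \cite{GT}, and the dual shellable case of \cite{IK}, to subspaces in arbitrary position. Shellability is a familiar tool for showing that an intersection lattice is a wedge of spheres (see \cite{Ki}, for example), but that describes $M$ only stably. Here is a special case.

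\begin{corollary}\label{flats}
Let $\mathcal H$ be any complex linear hyperplane arrangement and let $c\ge2$. The complement of the union of the flats of $\mathcal H$ of complex codimension $c$ is a wedge of spheres. Each flat $u$ of complex codimension $n\ge c$ contributes $|\sum_v\mu(v,u)|$ spheres of dimension $n+c-1$. Here $\mu$ is the M\"obius function of $\mathcal H$, and $v$ runs over the flats $v\le u$ of complex codimension at least $c$.
\end{corollary}

The link with the Golod property also survives, although there is no longer a Stanley--Reisner ring. For a field $\FF$, let $P(X)$ and $\widetilde P(X)$ be the Poincar\'e series of $H_*(X;\FF)$ and $\widetilde H_*(X;\FF)$.

\begin{theorem}\label{golod}
For an admissible arrangement there is a coefficientwise inequality
\[P(\Omega M)\le\frac{t}{t-\widetilde P(M)}.\]
Equality holds if and only if every inclusion $N_\bv\to N_u$ is zero on $\widetilde H_*(-;\FF)$.
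\end{theorem}

When equality holds we call $\A$ \emph{Golod over} $\FF$. For a complex coordinate arrangement this is the Golod property of the Stanley--Reisner ring, for which a related criterion is due to Berglund \cite{Be}. The next result is an analogue for general arrangements, with an explicit bound, of the large primes theorem of \cite{BG}.

\begin{theorem}\label{local}
Let $\A$ be a complex arrangement in $\C^n$ without hyperplanes. Let $p>n/2$ be a prime such that $H_*(M;\mathbb Z)$ has no $p$-torsion. Then $M$ is $p$-locally a wedge of spheres if and only if $\A$ is Golod over $\mathbb Q$.
\end{theorem}

As in \cite{BG}, the starting point is Ganea's theorem that $M$ is a co-$H$-space exactly when the evaluation $\ev\colon\Sigma\Omega M\to M$ has a right homotopy inverse. We show that a stable right inverse is enough. The obstructions to a stable one are Massey-type classes, with one component for each sequence of flats. If the sequence is a decomposition, the component is combinatorial. If it is not, the component could a priori depend on the position of the subspaces, and the main point is that it vanishes once the earlier obstructions do. The reason is that a relation $f_1+\dots+f_k=0$ among conormal vectors gives half-spaces $\{f_i\le0\}$ that cover $V$. For cup products in ordinary cohomology, the corresponding vanishing was proved in \cite{DGM,LS}.

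Section~\ref{sec:objects} fixes notation and introduces the local pieces of $M$. Section~\ref{sec:split} proves the stable splitting in the precise form that we need. Sections~\ref{sec:systems} and~\ref{sec:loops} set up the obstruction theory, and Section~\ref{sec:core} computes the obstructions. Section~\ref{sec:desusp} passes from spectra back to spaces and proves Theorems~\ref{main} and~\ref{wedge}. Section~\ref{sec:shell} treats shellable arrangements, and Section~\ref{sec:golod} treats the Golod property.

\section{Nerves and local complements}\label{sec:objects}

From now on $\A$ is admissible. Its subarrangements are then admissible too, and all their complements are simply connected. So we need not distinguish between free and pointed homotopy classes of maps between them.

\subsection{Conventions}
Let $R$ be the sphere spectrum $\Sph$, its localisation $\Sph_{(p)}$, or the Eilenberg--Mac Lane spectrum $H\FF$ of a field. Only $R=\Sph$ is used before Section~\ref{sec:golod}, but Sections~\ref{sec:split}--\ref{sec:core} hold in all three cases. In those sections spectra, maps and smash products are taken in $R$-modules, and we write $S^n$ and $T_u$ for $R\wedge S^n$ and $R\wedge T_u$.

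For a non-empty space $Y$, let $E(Y)$ be the fibre of $R\wedge\Sigma^\infty Y_+\to R$. If $Y$ is pointed, this is $R\wedge\Sigma^\infty Y$. Let $E(Y,Y')$ be the cofibre of $E(Y')\to E(Y)$, and let $F(-,-)$ denote the function spectrum. The closed subsets that we collapse are all semialgebraic, so the pairs involved can be triangulated.

\subsection{The spaces $T_u$}
Let $\Delta_u$ be the full simplex on $\A_u$. Then
\[T_u=F(\Delta_u/N_u,\,S^{d(u)-1}).\]
Put $b(u)=\lceil d(u)/2\rceil+1$, so that $d(u)-1\le2b(u)-3$.

\begin{lemma}\label{lem:T}
The spectrum $T_u$ has a finite cell structure with cells in dimensions from $b(u)$ to $d(u)-1$. For $R=\Sph$ it is the suspension spectrum of a simply connected space. This space is unique up to homotopy equivalence and is a suspension.
\end{lemma}

\begin{proof}
Sending a face to the intersection of its members maps the face poset of $N_u$ to the poset of flats $v<u$. The preimage of $\{w\mid w\le v\}$ is the simplex $\Delta_v$, so this map is a homotopy equivalence by Quillen's fibre lemma. Let $r$ be the largest number of flats in a chain ending in $u$. Then $\Delta_u/N_u$ has a cell structure with reduced cells in dimensions from $0$ to $r-1$. Admissibility gives $d(u)\ge4+2(r-1)$, so $d(u)-1-(r-1)\ge d(u)/2+1$. This proves the first assertion. The others follow from the Freudenthal theorem, since $d(u)-1\le2b(u)-3$.
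\end{proof}

\subsection{Local complements}
Let $M_u=M(\A_u)\subseteq V$, and let $r_u\colon M\to M_u$ be the inclusion. Call a point of $u$ \emph{generic} if it lies on no member outside $\A_u$. Let $D_u\subset V$ be an open ball about a generic point, small enough to miss those members. The inclusion $D_u\cap M=D_u\cap M_u\to M_u$ is a homotopy equivalence, so we obtain a map
\[s_u\colon M_u\simeq D_u\cap M\longrightarrow M.\]
Put $e_u=s_ur_u$. For flats $v$ and $w$, let $v\wedge w$ be the intersection of the members of $\A_v\cap\A_w$. If there are none, let $e_{v\wedge w}$ be the constant map.

\begin{lemma}\label{lem:idem}
The homotopy class of $s_u$ does not depend on $D_u$, and $r_us_u\simeq1$. If $v\le u$ and $s^u_v\colon M_v\to M_u$ is the corresponding map for $\A_u$, then $s_us_v^u\simeq s_v$. For all flats $v$ and $w$ we have $e_we_v\simeq e_{v\wedge w}$.
\end{lemma}

\begin{proof}
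The non-generic points of $u$ form a finite union of subspaces of codimension at least two in $u$. So the set of generic points is connected, and $s_u$ is well defined up to homotopy. Clearly $r_us_u\simeq1$. For the second assertion, choose $D_v\subseteq D_u$.

For the last one, put $z=v\wedge w$. The map $r_ws_v$ is the composite of the inclusions $D_v\cap M\subseteq D_v\cap M_w\subseteq M_w$. The members of $\A_w$ that meet $D_v$ are those of $\A_z$, and they pass through its centre. Thus $r_ws_v$ is homotopic to the inclusion $M_v\to M_z$ followed by $s_z^w$, and is null if there are no such members. Hence $e_we_v\simeq s_ws^w_zr_z\simeq e_z$.
\end{proof}

\section{The stable splitting and half-spaces}\label{sec:split}

The splitting below is due to Vassiliev \cite{Va} and to Ziegler and \v Zivaljevi\'c \cite{ZZ}, whose method of diagrams we follow. We need its naturality, and above all its behaviour on half-spaces. For a linear form $f$ on $V$, put
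\[O_f=\{x\in V\mid f(x)<0\},\qquad\overline O_f=\{x\in V\mid f(x)\le0\}.\]
If $f\ne0$, then $M\cap\overline O_f$ is a manifold with boundary, so it is homotopy equivalent to its interior $M\cap O_f$.

For a subarrangement $\B\subseteq\A$, let $T_u(\B)$ be defined like $T_u$, but with $\Delta_u$ and $N_u$ replaced by their full subcomplexes on $\B\cap\A_u$. It vanishes unless $u$ is a flat of $\B$, and there is a restriction map $T_u\to T_u(\B)$.

\begin{proposition}\label{prop:split}
There is an equivalence $E(M)\simeq\bigvee_uT_u$, independent of choices, with the following properties.
\begin{enumerate}
\item[(a)] The map $E(M)\to E(M(\B))$ is the wedge of the maps $T_u\to T_u(\B)$.
\item[(b)] The maps $E(r_v)$ and $E(s_v)$ are the projection onto, and the inclusion of, the subwedge $\bigvee_{u\le v}T_u$.
\item[(c)] If $\A$ is linear and $f\ne0$, then $E(M)\to E(M,M\cap O_f)$ is the projection onto the wedge of those $T_u$ for which $f|_u=0$.
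\end{enumerate}
\end{proposition}

\begin{proof}
For $\emptyset\ne\sigma\subseteq\A$, put $U_\sigma=\bigcup_{A\in\sigma}(V\setminus A)=V\setminus\bigcap\sigma$. Iterating the Mayer--Vietoris square gives
\begin{equation}\label{MV}
E(O\cap M)\simeq\holim_{\emptyset\ne\sigma\subseteq\A}E(O\cap U_\sigma),
\end{equation}
naturally in the non-empty open set $O\subseteq V$. Let $\D$ be the diagram $\sigma\mapsto E(U_\sigma)$. Its value is $S^{d(u)-1}$ if $\bigcap\sigma=u$, and zero if $\bigcap\sigma=\emptyset$.

The diagram $\sigma\mapsto E(D_u\cap U_\sigma)$ maps to $\D$. This map is an equivalence at each $\sigma\in\Delta_u$, and the source vanishes at all other $\sigma$. Let $\D_u$ be the fibre of the map from this diagram to its restriction to $N_u$, extended by zero. Then $\D_u$ is constant with value $S^{d(u)-1}$ on those $\sigma$ with $\bigcap\sigma=u$, and is zero elsewhere. Hence $\holim\D_u=T_u$. The map $\bigvee_u\D_u\to\D$ is an equivalence at every $\sigma$. Taking homotopy limits gives the splitting.

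By construction, $T_u\to E(M)$ is the composite of $E(s_u)$ with the inclusion of the fibre of $E(M_u)\to\holim_{N_u}\D$. So it is independent of $D_u$, by Lemma~\ref{lem:idem}. Restricting the diagrams to subsets of $\B$ proves (a), and hence the statement about $r_v$. The statement about $s_v$ follows from $s_vs^v_u\simeq s_u$.

For (c), let $\bigcap\sigma=u$. If $f|_u=0$, then $O_f\cap U_\sigma=O_f$ is contractible. If $f|_u\ne0$, then $O_f\cap U_\sigma\to U_\sigma$ is a homotopy equivalence. In the second case we may choose $D_u\subseteq O_f$. The corresponding diagrams $\D_u$ then map to $\sigma\mapsto E(O_f\cap U_\sigma)$, and their wedge maps by an equivalence. By \eqref{MV}, $E(M\cap O_f)\to E(M)$ is the inclusion of the wedge of the $T_u$ with $f|_u\ne0$.
\end{proof}

We write $\pi_u\colon E(M)\to T_u$ for the projection.

\section{Systems of spaces and their obstruction classes}\label{sec:systems}

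This section gives a form of Massey's construction that works in stable homotopy and has no indeterminacy in the case we need.

\begin{definition}
A \emph{system} $X$ of length $k$ consists of well-pointed spaces $X_{ij}$, for $0\le i<j\le k$, and strictly coassociative maps $X_{il}\to X_{ij}\wedge X_{jl}$, for $i<j<l$. A subset $I\subseteq\{0,\dots,k\}$ with at least two elements determines a \emph{restriction} $X|_I$, which is a system of length $|I|-1$.
\end{definition}

Put $C=\{1,\dots,k-1\}$. A subset $S=\{s_1<\dots<s_r\}$ of $C$ cuts $[0,k]$ into the \emph{blocks} $[0,s_1],[s_1,s_2],\dots,[s_r,k]$. Put
\[X(S)=E(X_{0s_1}\wedge X_{s_1s_2}\wedge\dots\wedge X_{s_rk}).\]
The structure maps make $S\mapsto X(S)$ a cubical diagram. Let
\[\nu(X)\colon E(X_{0k})\longrightarrow\Lambda(X)=\holim_{\emptyset\ne S\subseteq C}X(S)\]
be the canonical map, and let $Q(X)$ be its fibre. We call $X$ \emph{null} if $\nu(X)$ is null homotopic. Equivalently, $Q(X)\to E(X_{0k})$ has a right homotopy inverse. Systems of length one are null. For $k\ge2$, the subdiagram concentrated at $C$ gives a map
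\[\iota\colon\Sigma^{2-k}X(C)\longrightarrow\Lambda(X).\]

\begin{lemma}\label{lem:massey}
Let $k\ge2$, and suppose that all proper restrictions of $X$ are null. Then $\iota$ has a left homotopy inverse, and $\nu(X)\simeq\iota\circ m(X)$ for a unique homotopy class
\[m(X)\colon E(X_{0k})\longrightarrow\Sigma^{2-k}E(X_{01})\wedge\dots\wedge E(X_{k-1,k}).\]
Thus $X$ is null if and only if $m(X)=0$, and $m$ is natural for maps between systems that satisfy the hypothesis.
\end{lemma}

\begin{proof}
The spectrum $\Lambda(X)$ has a finite filtration with one layer $G_S=\Sigma^{1-|S|}X(S)$ for each non-empty $S\subseteq C$. Let $\Lambda_S$ be the homotopy limit of the subdiagram supported on the sets that contain $S$. This face of the cube is the external smash product of the cubes of the blocks of $S$. Hence
\[\Lambda_S\simeq\Sigma^{1-|S|}\bigwedge_{[i,j]}Q(X|_{[i,j]}),\]
where $[i,j]$ runs over the blocks. The projection $\Lambda_S\to G_S$ is the smash product of the maps $Q(X|_{[i,j]})\to E(X_{ij})$, and these have right inverses by hypothesis. We obtain maps $g_S\colon G_S\to\Lambda_S\to\Lambda(X)$ that lift the layers. So $\bigvee_Sg_S$ is an equivalence. Since $g_C=\iota$, the first assertion follows.

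Write $\nu(X)=\sum_Sg_S\nu_S$. Suppose that $\nu_S\ne0$ for some $S\ne C$, and take such an $S$ minimal under inclusion. Let $X'$ be the restriction of $X$ to $\{0\}\cup S\cup\{k\}$. Its cube is the face formed by the subsets of $S$, so there is a restriction map $\rho\colon\Lambda(X)\to\Lambda(X')$. We have $\rho g_{S'}=0$ unless $S'\subseteq S$, and $\rho g_S$ is the map $\iota'$ belonging to $X'$. By minimality,
\[\iota'\nu_S=\rho\,\nu(X)=\nu(X')=0.\]
But $\iota'$ has a left inverse, by the first assertion applied to $X'$. So $\nu_S=0$, a contradiction. Hence $\nu(X)=\iota\nu_C$. Uniqueness and naturality follow because $\iota$ is natural and has a left inverse.
\end{proof}

\begin{lemma}\label{lem:epi}
Let $g\colon X\to Y$ be a map of systems of length $k$ such that $E(g_{0k})$ has a right homotopy inverse. If $X$ is null, then so is $Y$.
\end{lemma}

\begin{proof}
We have $\nu(Y)\circ E(g_{0k})=\Lambda(g)\circ\nu(X)=0$.
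\end{proof}

\section{Constant systems and the loop space}\label{sec:loops}

Let $X$ be a simply connected, well-pointed space of the homotopy type of a finite complex. The \emph{constant system} $\underline X_k$ of length $k$ has all its spaces equal to $X$ and all its maps equal to the reduced diagonal. Its restrictions are constant systems.

The spectra $Z^n=E(X^{\wedge(n+2)})$, $n\ge0$, form a semi-cosimplicial object coaugmented by $E(X)$. The cofaces apply the reduced diagonal to one factor. The fibre of $\Tot_nZ\to\Tot_{n-1}Z$ is $\Sigma^{-n}Z^n$, and its connectivity tends to infinity with $n$. The next lemma is the Eilenberg--Moore theorem \cite{EM,Re} in stable, normalised form. We recall the argument.

\begin{lemma}\label{lem:EM}
There is a fibre sequence, natural in $X$,
\[E(\Sigma\Omega X)\xrightarrow{\ E(\ev)\ }E(X)\longrightarrow\Tot Z.\]
\end{lemma}

\begin{proof}
For a map $p\colon Y\to X$, put $Z^n(Y)=E(Y_+\wedge X^{\wedge(n+1)})$ for $n\ge-1$. The first coface is induced by $(1,p)$ and the others by reduced diagonals. Let $G(Y)$ be the fibre of $Z^{-1}(Y)\to\Tot Z(Y)$. If $p$ is a fibration with fibre $Y_0$, then $(Y_0)_+\to Y_+\wedge X$ is constant. This gives a natural map $E((Y_0)_+)\to G(Y)$.

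Both sides preserve homotopy colimits of spaces over $X$, because the connectivity of the layers of the tower tends to infinity uniformly in $Y$. The map is an equivalence for $Y=X$, since the one-sided cobar complex of the coalgebra $H_*(X)$ is acyclic over every field. So its cofibre $K(Y)$ is bounded below, preserves homotopy colimits and vanishes on $X$. Now $X$ is the homotopy colimit of its points and is simply connected. A lowest non-zero homotopy group of $K(*)$ would therefore be a homotopy group of $K(X)$. Hence $K(*)=0$.

Thus the map is an equivalence both for the path fibration $PX\to X$ and for the identity of $X$. Taking the cofibre of $G(PX)\to G(X)$ gives the lemma.
\end{proof}

\begin{proposition}\label{prop:section}
The map $E(\ev)$ has a right homotopy inverse if and only if $\underline X_k$ is null for all $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:EM}, $E(\ev)$ has a right inverse if and only if $E(X)\to\Tot Z$ is null. As $E(X)$ is finite, this holds if and only if every $\alpha_n\colon E(X)\to\Tot_nZ$ is null.

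The diagram defining $\Lambda(\underline X_k)$ is the pullback of $Z$ along the functor that sends a non-empty $S\subseteq C$ to the ordered set $[\,|S|-1\,]$. This gives a map $\beta\colon\Tot_{k-2}Z\to\Lambda(\underline X_k)$ with $\beta\alpha_{k-2}=\nu(\underline X_k)$. Its restriction to the layer $\Sigma^{2-k}Z^{k-2}$ is $\iota$. So if all the $\alpha_n$ are null, then all the $\underline X_k$ are null.

Conversely, let all the $\underline X_k$ be null, and assume inductively that $\alpha_{k-3}$ is null, where $\Tot_{-1}Z=0$. Then $\alpha_{k-2}$ lifts to a map $x\colon E(X)\to\Sigma^{2-k}Z^{k-2}$, and $\iota x=\nu(\underline X_k)=0$. By Lemma~\ref{lem:massey}, $x=0$. So $\alpha_{k-2}$ is null.
\end{proof}

\section{The obstructions for a linear arrangement}\label{sec:core}

In this section $\A$ is linear and $M$ has a base point $x_1$. For a flat $v$, let $v^\perp$ be the space of linear forms vanishing on $v$. A sequence of flats $\bv=(v_1,\dots,v_k)$ is a decomposition exactly when the sum $v_1^\perp+\dots+v_k^\perp$ is direct. Given $\bv$ and forms $f_i\in v_i^\perp$, put
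\[v_{ij}=v_{i+1}\cap\dots\cap v_j,\qquad f_{ij}=f_{i+1}+\dots+f_j.\]
The systems that we construct all rest on the inclusion
\begin{equation}\label{cover}
\overline O_{f_{il}}\subseteq\overline O_{f_{ij}}\cup\overline O_{f_{jl}}.
\end{equation}

The base point need not lie in these half-spaces, so we thicken it. Choose $x_0\in V$ outside the proper subspaces $A+\R x_1$, $A\in\A$, and outside the kernels of the non-zero $f_{ij}$. The arc
\[B=\{(\cos\theta)x_0+(\sin\theta)x_1\mid0\le\theta\le\pi\}\]
lies in $M$ and contains $x_1$. Each non-zero $f_{ij}$ changes sign exactly once on $B$, so $B\cap\overline O_{f_{ij}}$ is an arc. Adjoining $B$ to $M\cap\overline O_{f_{ij}}$ therefore does not change its homotopy type. The same holds with $M$ replaced by any $M_v$.

\subsection{Decompositions}
Let $\bv$ be a decomposition of $u$. As the $f_i\in v_i^\perp$ vary, $f_{ij}$ ranges over all of $v_{ij}^\perp$. So we can choose the $f_i$ in such a way that each $f_{ij}$ is non-zero and vanishes on no flat $w<v_{ij}$. Put
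\[Y(\bv)_{ij}=M_{v_{ij}}\big/\big(B\cup(M_{v_{ij}}\cap\overline O_{f_{ij}})\big).\]
By \eqref{cover}, the diagonal maps make $Y(\bv)$ a system. The inclusions $M\subseteq M_{v_{ij}}$ give a map of systems $\underline M_k\to Y(\bv)$. By Proposition~\ref{prop:split}(b) and (c), its $(i,j)$ component is stably the projection
\begin{equation}\label{proj}
\pi_{v_{ij}}\colon E(M)\longrightarrow T_{v_{ij}}\simeq E(Y(\bv)_{ij}).
\end{equation}

\begin{lemma}\label{lem:comb}
The system $Y(\bv)$ is null if and only if $E(N_\bv)\to E(N_u)$ is null.
\end{lemma}

\begin{proof}
Omitting $B$ gives an equivalent system, so we omit it. Put $f=f_{0k}$. For $S\subseteq C$, let $\A^S$ be the union of the $\A_{v_{ij}}$ over the blocks $[i,j]$ of $S$, and put $M^S=M(\A^S)=\bigcap M_{v_{ij}}$. By \eqref{cover}, the diagonals give a map of cubical diagrams
\begin{equation}\label{cubemap}
E(M^S,M^S\cap\overline O_f)\longrightarrow Y(\bv)(S).
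\end{equation}

We claim that \eqref{cubemap} is an equivalence. We may pass to open half-spaces. We may also divide by $u$, so that $V=\prod V/v_{ij}$, the product being over the blocks. Then $M^S$ is the product of the images $M_{v_{ij}}/v_{ij}$ of the $M_{v_{ij}}$, and we must show that
\[M^S\cap O_f\longrightarrow M^S\cap\bigcup O_{f_{ij}}\]
is a homotopy equivalence. Use polar coordinates in each factor, with angular parts $y_{ij}$ and radii $\lambda_{ij}>0$. The target is given by the condition that some $f_{ij}(y_{ij})$ is negative, with the radii arbitrary. The source is given by $\sum\lambda_{ij}f_{ij}(y_{ij})<0$. For fixed angular parts, this defines a convex set of radii, which is non-empty exactly when some $f_{ij}(y_{ij})$ is negative. So source and target are open sets that project with convex non-empty fibres onto the same set of angular parts. The claim follows.

Let $\Delta^S$ and $N^S$ be the full subcomplexes of $\Delta_u$ and $N_u$ on $\A^S$. By the choice of $f$, the diagram $\sigma\mapsto E(U_\sigma,U_\sigma\cap O_f)$ on $\Delta_u$ vanishes on $N_u$ and is constant with value $S^{d(u)-1}$ elsewhere. So \eqref{MV} identifies the source of \eqref{cubemap}, naturally in $S$, with
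\[F(\Delta^S/N^S,\,S^{d(u)-1}).\]

For $A\in\A_u$, consider the smallest interval of indices such that $A^\perp$ lies in the sum of the corresponding $v_i^\perp$. Then $A\in\A^S$ if and only if no element of $S$ cuts this interval. Hence $\A^S=\bigcap_{s\in S}\A^{\{s\}}$ and $N^S=\bigcap_{s\in S}N^{\{s\}}$ for $S\ne\emptyset$. The homotopy colimit of these $N^S$ is therefore $\bigcup_sN^{\{s\}}=N_\bv$, while that of the $\Delta^S$ is contractible. So $\nu(Y(\bv))$ is obtained by applying $F(-,S^{d(u)-1})$ to $\Sigma N_\bv\to\Sigma N_u$. The lemma follows by Spanier--Whitehead duality.
\end{proof}

\subsection{Arbitrary sequences}
Let $k\ge2$, and suppose that $\underline M_l$ is null for all $l<k$. By Lemma~\ref{lem:massey} there is a class $m(\underline M_k)\colon E(M)\to\Sigma^{2-k}E(M)^{\wedge k}$. It has one component
\[m_\bv=(\pi_{v_1}\wedge\dots\wedge\pi_{v_k})\circ m(\underline M_k)\]
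for each sequence $\bv$ of $k$ flats, with repetitions allowed.

\begin{proposition}\label{prop:key}
In this situation the following hold.
\begin{enumerate}
\item[(a)] If $\bv$ is a decomposition of $u$, then $m(Y(\bv))$ is defined and $m_\bv=m(Y(\bv))\circ\pi_u$.
\item[(b)] If $\bv$ is not a decomposition, then $m_\bv=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The maps \eqref{proj} have right inverses. By Lemma~\ref{lem:epi}, all proper restrictions of $Y(\bv)$ are null. Now use the naturality of $m$.

(b) The sum of the $v_i^\perp$ is not direct. So there are forms $f_i\in v_i^\perp$, not all zero, with $f_1+\dots+f_k=0$. Define closed subsets of $M$ by
\[K_{ij}=\begin{cases}B&\text{if }f_{i+1}=\dots=f_j=0,\\ B\cup(M\cap\overline O_{f_{ij}})&\text{otherwise.}\end{cases}\]
We have $K_{il}\subseteq K_{ij}\cup K_{jl}$. Indeed, if the intervals $[i,j]$ and $[j,l]$ both fall under the second case, this follows from \eqref{cover}. Otherwise $K_{il}$ equals $K_{ij}$ or $K_{jl}$. So the spaces $Y_{ij}=M/K_{ij}$ form a system, and the quotient maps form a map of systems $g\colon\underline M_k\to Y$.

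Each $E(g_{ij})$ is the projection onto a subwedge of $\bigvee_wT_w$. In the first case it is an equivalence. In the second case, Proposition~\ref{prop:split}(c) applies if $f_{ij}\ne0$, and $Y_{ij}$ is a point if $f_{ij}=0$. By Lemma~\ref{lem:epi}, all proper restrictions of $Y$ are null, so $m(Y)$ is defined. Since $f_{0k}=0$ and not all the $f_i$ vanish, $Y_{0k}$ is a point. Hence $m(Y)=0$, and by naturality
\[\big(E(g_{01})\wedge\dots\wedge E(g_{k-1,k})\big)\circ m(\underline M_k)=0.\]
Finally, $f_i$ vanishes on $v_i$, so $\pi_{v_i}$ factors through $E(g_{i-1,i})$. Therefore $m_\bv=0$.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $\A$ be linear and let $k\ge2$. The systems $\underline M_l$, $l\le k$, are all null if and only if $E(N_\bv)\to E(N_u)$ is null for every decomposition $\bv$ of length at most $k$ of every flat $u$. In particular, $E(\ev)\colon E(\Sigma\Omega M)\to E(M)$ has a right homotopy inverse if and only if all the maps $E(N_\bv)\to E(N_u)$ are null.
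\end{theorem}

\begin{proof}
If $\underline M_l$ is null, then so is $Y(\bv)$ for every decomposition of length $l$, by Lemma~\ref{lem:epi} and \eqref{proj}. Conversely, suppose that $Y(\bv)$ is null for all decompositions of length at most $k$. By induction on $l\le k$, Proposition~\ref{prop:key} shows that every component of $m(\underline M_l)$ vanishes, so $\underline M_l$ is null. Now apply Lemma~\ref{lem:comb}, and Proposition~\ref{prop:section} for the last statement.
\end{proof}

\section{The homotopy type of the complement}\label{sec:desusp}

Now $R=\Sph$, and $\A$ may be affine. The space $M$ is in general far outside the stable range. However, the part of $\Sigma\Omega M_u$ that is not seen by any smaller flat is highly connected, and this lets us desuspend one flat at a time. The idempotents $e_v$ play the role of the coordinate projections in \cite{BBCG}.

\begin{proposition}\label{prop:desusp}
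Suppose that $\ev\colon\Sigma\Omega M_u\to M_u$ has a stable right homotopy inverse. Then there is a map of spaces $\tau_u\colon T_u\to M_u$ that induces in homology the inclusion of the summand $\widetilde H_*(T_u)$.
\end{proposition}

\begin{proof}
We may assume that $\A=\A_u$ and $M=M_u$. Put $W=\Sigma\Omega M$, $d=d(u)$ and $b=b(u)$. By Lemma~\ref{lem:idem}, the maps $e_v$ commute and are idempotent up to homotopy. So the formal expression
\[\epsilon=\prod_{v<u}(1-e_v)\]
acts as an idempotent on the reduced homology of $W$ and of each $M^{\wedge k}$. On $W$ it is realised by a self-map, formed using the suspension coordinate. Let $W'$ be the mapping telescope of this map, and let $W''$ be that of $1-\epsilon$. The sum $W\to W'\vee W''$ of the canonical maps is a homology isomorphism between simply connected spaces. So there are maps $W\to W'\to W$ whose composite induces $\epsilon_*$, and $\widetilde H_*(W')$ is the image of $\epsilon_*$.

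We show that $W'$ is $(b-1)$-connected. By Lemma~\ref{lem:EM} there is a natural spectral sequence converging to $\widetilde H_*(W)$, with finitely many non-zero terms in each degree, whose first page is
\[\bigoplus_{k\ge1}H_*\big(\Sigma^{1-k}E(M)^{\wedge k}\big).\]
By Proposition~\ref{prop:split}(b), $e_v$ acts on $E(M)^{\wedge k}$ as the projection onto the summands $T_{v_1}\wedge\dots\wedge T_{v_k}$ with all $v_i\le v$. So $\epsilon$ is the projection onto the summands with $v_1\cap\dots\cap v_k=u$. For these, $\sum d(v_i)\ge d$. By Lemma~\ref{lem:T}, their cells have dimension at least
\[\sum_i\big(d(v_i)/2+1\big)\ge d/2+k.\]
Thus $\epsilon$ is zero on the first page in total degrees less than $b$. In those degrees it is then nilpotent on $\widetilde H_*(W)$, and being idempotent it is zero. This proves that $W'$ is $(b-1)$-connected.

Let $\theta\colon E(M)\to E(W)$ be a right inverse of $E(\ev)$, and let $j\colon T_u\to E(M)$ be the inclusion. Since $\dim T_u\le d-1\le2b-1$, the Freudenthal theorem shows that the stable map
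\[T_u\xrightarrow{\ j\ }E(M)\xrightarrow{\ \theta\ }E(W)\longrightarrow E(W')\]
is induced by a map of spaces $T_u\to W'$. Let $\tau_u$ be its composite with $W'\to W\xrightarrow{\ev}M$. As $\ev$ is natural, it commutes with $\epsilon$ in homology. Hence
\[(\tau_u)_*=\ev_*\epsilon_*\theta_*j_*=\epsilon_*\ev_*\theta_*j_*=\epsilon_*j_*=j_*.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (b) implies (a), by Lemma~\ref{lem:T}. For the other implications, note that each $\A_u$ is linear once the origin is placed in $u$. Its flats are the flats $v\le u$ of $\A$, and these have the same decompositions and the same complexes in $\A_u$ as in $\A$.

Assume (a). Each $M_u$ is a homotopy retract of $M$, so it is a co-$H$-space. By Ganea's theorem \cite{Ga}, $\ev\colon\Sigma\Omega M_u\to M_u$ has a right homotopy inverse. Theorem~\ref{thm:stable} gives (c).

Assume (c). By Theorem~\ref{thm:stable} and Proposition~\ref{prop:desusp}, there is a map $\tau_u$ for every flat $u$. By Proposition~\ref{prop:split}(b), the wedge sum of the maps $s_u\tau_u$ is a homology isomorphism $\bigvee_uT_u\to M$. Both spaces are simply connected, so it is a homotopy equivalence.
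\end{proof}

\begin{proof}[Proof of Theorem~\ref{wedge} and Corollary~\ref{invariance}]
Suppose that $M$ is a wedge of spheres. Then (c) holds by Theorem~\ref{main}. Each spectrum $T_u$ is a retract of a wedge of spheres, so it has free homology and a surjective Hurewicz map. It is therefore a wedge of spheres, and so is its dual. Conversely, if $N_u$ is stably a wedge of spheres, then the space $T_u$ is a wedge of spheres by the uniqueness in Lemma~\ref{lem:T}. So Theorem~\ref{main}(b) applies.

The corollary holds because condition (c) and the spaces $T_u$ depend only on the combinatorial data.
\end{proof}

\begin{example}
Condition (c) uses only the poset of flats and the set of decompositions. So if $\A$ is a real arrangement without hyperplanes, then the complement of $\A\otimes\C$ is a suspension, or a wedge of spheres, if and only if the same is true for $\A\otimes\mathbb H$.
\end{example}

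\begin{example}\label{ex:hyp}
Let a complex linear arrangement contain a hyperplane $\{f=0\}$. Then $M\cong\C^*\times(M\cap\{f=1\})$. If the arrangement has another member, the second factor is the complement of a non-empty complex affine arrangement, and so has non-zero reduced rational homology. Then $M$ has a non-zero cup product and is not a co-$H$-space. If there is no other member, then $M\simeq S^1$. Together with Theorems~\ref{main} and~\ref{wedge}, this settles both questions for all complex linear arrangements.
\end{example}

\section{Shellable arrangements}\label{sec:shell}

In this section $\A$ is complex and linear, and $c(u)=d(u)/2$. By Lemma~\ref{lem:T}, the cells of $T_u$ have dimension at least $c(u)+1$.

Let $A_1,\dots,A_s$ be a shelling, and put $A=A_s$ and $c=c_s$. The arrangement $\A'=\A\setminus\{A\}$ also has a shelling. Write $M'=M(\A')$ and $T'_u=T_u(\A')$, and let $T''_u$ be the fibre of $T_u\to T'_u$.

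\begin{lemma}\label{lem:shell}
The spectrum $T''_u$ is a possibly empty wedge of spheres of dimension $c(u)+c-1$. Moreover $T_u\simeq T_u'\vee T_u''$, and $T_u$ is a wedge of spheres of dimension at most $c(u)+c-1$.
\end{lemma}

\begin{proof}
If $u\not\subseteq A$ then $T''_u=0$, and if $u=A$ then $T''_u=S^{2c-1}$. Let $u\subsetneq A$, and put $\rho=c(u)-c$. Let $N$ be the link of $A$ in $N_u$. Its faces are the sets $\sigma\subseteq\A_u\setminus\{A\}$ with $A\cap\bigcap\sigma\ne u$. Collapsing $N_u$ and the facet of $\Delta_u$ opposite to $A$ leaves a space equivalent to $\Sigma^2N$. Hence $T''_u=F(\Sigma^2N,S^{2c(u)-1})$.

For each $A_i\in\A_u\setminus\{A\}$, the shelling provides an $A_l$ with $l<s$ such that $A\cap A_l$ is a hyperplane of $A$ containing $A\cap A_i$. In particular $A_l\in\A_u$. Adding $A_l$ to a face of $N$ that contains $A_i$ gives a face. So if $A\cap A_i$ is not itself a hyperplane of $A$, deleting $A_i$ does not change the homotopy type of $N$. After these deletions we have a non-empty family of hyperplanes of $A$ containing $u$, and the complex of those subfamilies whose intersection is not $u$. If the whole family does not cut out $u$, this complex is a simplex. Otherwise it is equivalent to the proper part of a geometric lattice of rank $\rho$, and so to a wedge of $(\rho-2)$-spheres \cite{Bj}. Thus $T''_u$ is a wedge of spheres of dimension $2c(u)-1-\rho=c(u)+c-1$.

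By induction on $s$, and since $c_{s-1}\le c$, the spectrum $T'_u$ is a wedge of spheres of dimension at most $c(u)+c-1$. So the connecting map $T'_u\to\Sigma T''_u$ is null, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shellable}]
By induction on $s$, we may assume that $M'$ is a wedge of spheres or contractible. Then all its constant systems are null, by Proposition~\ref{prop:section}. We show by induction on $k$ that $\underline M_k$ is null.

By Proposition~\ref{prop:key}, it is enough to consider $m_\bv$ for a decomposition $\bv$ of a flat $u$. This component is the composite of $\pi_u$ with a map
\[T_u\longrightarrow\Sigma^{2-k}(T'_{v_1}\vee T''_{v_1})\wedge\dots\wedge(T'_{v_k}\vee T''_{v_k}).\]
The projection to $\Sigma^{2-k}T'_{v_1}\wedge\dots\wedge T'_{v_k}$ is zero, by Proposition~\ref{prop:split}(a) and the naturality of $m$ for $M\to M'$. Every other summand has a factor $T''_{v_i}$, so its cells have dimension at least
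\[(2-k)+\big(c(v_i)+c-1\big)+\sum_{l\ne i}\big(c(v_l)+1\big)=c(u)+c.\]
This exceeds the dimension of $T_u$, by Lemma~\ref{lem:shell}. So $m_\bv=0$.

Theorem~\ref{thm:stable} now gives condition (c), and Theorem~\ref{wedge} and Lemma~\ref{lem:shell} show that $M$ is a wedge of spheres. To count them, note that $M'\setminus M=C_s$ is a closed submanifold of $M'$ with trivial normal bundle of real rank $2c$. So the fibre $\bigvee_uT''_u$ of $E(M)\to E(M')$ is $\Sigma^{2c-1}E((C_s)_+)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{flats}]
Order the hyperplanes of $\mathcal H$, and identify each flat with the set of hyperplanes containing it. For flats $F$ and $G$ of rank $c$, put $F\prec G$ if the least element $h$ of their symmetric difference lies in $F$. We check that this is a shelling.

Let $F\prec G$. The elements of $G$ that precede $h$ lie in $F\cap G$, so they lie in a flat $G_1\subset G$ of rank $c-1$. Put $G'=G_1\vee h$. This flat has rank $c$. It contains $h$ and every element of $G$ preceding $h$, so $G'\prec G$. The join $G\vee G'=G\vee h$ has rank $c+1$ and lies below $F\vee G$. As subspaces, then, $G'$ meets $G$ in a hyperplane of $G$ that contains the intersection of $F$ and $G$.

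So Theorem~\ref{shellable} applies. All the $c_j$ equal $c$, so by Lemma~\ref{lem:shell} every sphere in $T_u$ has dimension $c(u)+c-1$. Their number is the absolute value of the reduced Euler characteristic of $N_u$. The flats of the new arrangement are the flats of $\mathcal H$ of rank at least $c$, and the defining recursion for the M\"obius function gives the stated sum.
\end{proof}

\begin{example}
For the coordinate hyperplanes, each flat of codimension $n$ contributes $\binom{n-1}{c-1}$ spheres. This recovers the formula in \cite{GT} for the skeleta of a simplex, which goes back to Porter. For the braid arrangement, Corollary~\ref{flats} says that the space of $n$-tuples of complex numbers taking more than $n-c$ distinct values is a wedge of spheres whenever $2\le c<n$. For $n=4$ and $c=2$ it is a wedge of seven $3$-spheres and six $4$-spheres.
\end{example}

\section{Golod arrangements}\label{sec:golod}

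\begin{proof}[Proof of Theorem~\ref{golod}]
The Eilenberg--Moore spectral sequence converging to $H_*(\Omega M;\FF)$ is multiplicative. Its first page is the tensor algebra on the desuspension of $\widetilde H_*(M;\FF)$, whose Poincar\'e series is $t/(t-\widetilde P(M))$. This gives the inequality. Equality holds if and only if the spectral sequence collapses, that is, if and only if the generators survive. This says that $\ev\colon\Sigma\Omega M\to M$ is surjective on $H_*(-;\FF)$.

The spaces $M_u$ are homotopy retracts of $M$, and their homology groups span that of $M$. So $\ev$ is surjective on homology for $M$ if and only if it is so for every $M_u$. Now apply Theorem~\ref{thm:stable} to each $\A_u$ with $R=H\FF$. A map of $H\FF$-modules has a right inverse exactly when it is surjective on homotopy groups, and is null exactly when it is zero on them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
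If $M$ is $p$-locally a wedge of spheres, then $\ev$ is surjective on rational homology, so $\A$ is Golod over $\mathbb Q$.

For the converse take $R=\Sph_{(p)}$. Recall that the $p$-local stable stems vanish in positive degrees less than $2p-3$. The spectrum $T_u$ has free homology, and its cells lie in dimensions from $c(u)+1$ to $2c(u)-1$. Since $c(u)\le n<2p$, it is a wedge of spheres.

Fix a flat $w$, and suppose that the constant systems of $M_w$ of length less than $k$ are null. By Proposition~\ref{prop:key}, the components of the next obstruction class are given by maps
\[T_u\longrightarrow\Sigma^{2-k}T_{v_1}\wedge\dots\wedge T_{v_k},\]
where $\bv$ is a decomposition of $u$. The target is a wedge of spheres of dimension at least $c(u)+2$. So only stems of degree at most $c(u)-3<2p-3$ occur, and these maps are detected by rational homology. They vanish rationally, by Theorems~\ref{golod} and~\ref{thm:stable}. Hence all constant systems of $M_w$ are null.

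By Proposition~\ref{prop:section}, $\ev$ has a $p$-local stable right inverse for $M_w$. The proof of Proposition~\ref{prop:desusp}, with all spaces localised at $p$, gives maps $(T_w)_{(p)}\to(M_w)_{(p)}$. As in the proof of Theorem~\ref{main}, they assemble to an equivalence $\bigvee_w(T_w)_{(p)}\simeq M_{(p)}$.
\end{proof}

Known coordinate examples show that condition (c) cannot be simplified in either of two obvious ways. By Theorem~\ref{thm:stable}, the decompositions of length two control exactly the cup products. Katth\"an's non-Golod monomial ring with trivial product on its Koszul homology \cite{Ka} therefore shows, after polarisation, that longer decompositions are needed. The Golod complex of Iriye and Yano \cite{IY} shows that ``stably null homotopic'' cannot be replaced by ``zero in homology over every field''.

\end{document}
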